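\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Regular poles and $\beta$-points in Loewner theory]{Regular poles and $\beta$-points in Loewner theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras and D\'iaz-Madrigal proved that the regular poles of an infinitesimal generator in the unit disc are the $\beta$-points of its semigroup and of its K\"onigs function. We extend this theorem to arbitrary Herglotz vector fields, evolution families and Loewner chains. We also give a necessary and sufficient Euclidean condition for a boundary point of an arbitrary simply connected domain to have positive Carleson-Makarov $\beta$-number, a question which those authors record as open.
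\end{abstract}

\maketitle

\section{Introduction}

Semigroups of holomorphic self-maps of the unit disc $\D$ form the autonomous part of Loewner theory. In the general theory \cite{BCD,CDG}, the infinitesimal generator is replaced by a time-dependent Herglotz vector field, the semigroup by an evolution family, and the K\"onigs function by a Loewner chain. Every univalent function occurs in a Loewner chain, whereas K\"onigs functions have very special images.

A point $x\in\de\D$ is a {\sl $\beta$-point} for a univalent function $f:\D\to\C$ if
\[
\angle\limsup_{z\to x}\frac{|f'(z)|}{|x-z|}<+\infty .
\]
By a theorem of D. Bertilsson \cite[Theorem 2.1]{Be}, the images of these points are the points of $\de f(\D)$ with positive $\beta$-number in the sense of L. Carleson and N. Makarov \cite{CM}. F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal \cite[Theorem 1.1]{poles} proved that the $\beta$-points of a semigroup coincide with those of its K\"onigs function, and with the {\sl regular poles} of its generator $G$, that is, the points at which $(x-z)G(z)$ has a non-zero angular limit. Later, Bracci and P. Gumenyuk \cite{BG} treated singularities of fractional order and characterized regular poles by the shape of the K\"onigs domain, using a condition of Bertilsson (see also \cite{book}). These results concern semigroups only. For evolution families, boundary regular fixed and contact points were studied in \cite{BCDG}.

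In this paper we characterize $\beta$-points with no semigroup assumption, both through the vector field and through the geometry of the image. Two definitions are needed.

A Herglotz vector field can be written as
\begin{equation}\label{repr}
G(z,t)=a(t)-\overline{a(t)}z^2-z\Big(ib(t)+\int_{\de\D}\frac{\xi+z}{\xi-z}\,d\mu_t(\xi)\Big),
\end{equation}
with $b(t)$ real and $\mu_t$ a positive measure. The generator $G(\cdot,t)$ has a regular pole at $x$ exactly when $\mu_t(\{x\})>0$. Such atoms are neither necessary nor sufficient for a $\beta$-point (Example \ref{ex1}), so a different notion is required. Given $s<T$ and a measurable family of measures $0\le\nu_t\le\mu_t$, let $N$ be the field obtained from \eqref{repr} on replacing $\mu_t$ by $\mu_t-\nu_t$, and let $M(t):=\int_s^t\nu_\tau(\de\D)\,d\tau$. We say that $x$ is a {\sl regular pole of $G$ on $[s,T]$} if there are such a family and an absolutely continuous $\sigma:[s,T]\to\de\D$, with $\sigma(s)=x$, satisfying
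\begin{align}
&\int_s^T\!\!\int\frac{d(\mu_t-\nu_t)(\xi)}{|\xi-\sigma(t)|^2}\,dt<+\infty,\qquad \dot\sigma(t)=N(\sigma(t),t)\ \text{ a.e.},\tag{P1}\\
&\int_s^T\!\!\int\frac{|\xi-\sigma(t)|^2}{M(t)^2}\,d\nu_t(\xi)\,dt<+\infty,\qquad M(T)>0.\tag{P2}
\end{align}
The inner integral in (P2) is read as $0$ where $M(t)=0$. In words, $N$ is regular along its boundary trajectory $\sigma$, and $G-N$ is close to a simple pole at $\sigma(t)$ on the scale $\sqrt{M(t)}$.

A {\sl horn} at $w_0\in\C$ is a set
\[
\{w_0+e^{-\rho+i\theta}:\ \rho\ge\rho_0,\ \theta^-(\rho)\le\theta\le\theta^+(\rho)\},
\]
where $\theta^-\le\theta^+$ are Lipschitz functions. We call it {\sl thin} if
\begin{equation}\label{thin}
\begin{gathered}
\int_{\rho_0}^\infty(\theta^+-\theta^-)\,d\rho<+\infty,\\
\cE(\theta^+):=\int_{\rho_0}^\infty\!\!\int_0^1\frac{|\theta^+(\rho+h)-\theta^+(\rho)|^2}{h^2}\,dh\,d\rho<+\infty .
\end{gathered}
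\end{equation}

We prove the following.

\begin{theorem}\label{main-intro}
Let $G$ be a Herglotz vector field, $(\vp_{s,t})$ its evolution family and $(f_t)$ an associated Loewner chain. For $0\le s<T$ and $x\in\de\D$ the following are equivalent:
\begin{enumerate}
\item $x$ is a regular pole of $G$ on $[s,T]$,
\item $x$ is a $\beta$-point for $\vp_{s,T}$,
\item $x$ is a $\beta$-point for $f_s$, and $f_s(x)\in f_T(\D)$,
\item $f_s$ has an angular limit $w_0\in f_T(\D)$ at $x$, and some thin horn at $w_0$ contains the part of $\C\setminus f_s(\D)$ lying in a punctured neighborhood of $w_0$, but does not contain $f_s(rx)$ for any $r$ close to $1$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} adds quantitative information. The curve $\sigma$ cannot be dispensed with in general (Example \ref{ex2}). However, when $\vp_{s,t}(x)$ enters the disc at the rate $\sqrt{t-s}$, as it does for semigroups, condition (1) becomes an explicit test on the measures $\mu_t$ (Theorem \ref{main2}). This test gives back the theorem of \cite{poles}. For the classical Loewner equation with driving term $\lambda(t)=x+O(\sqrt t)$, it shows that $x$ is a $\beta$-point for all $\vp_{0,t}$, $t>0$, if and only if $\int_0^1|\lambda(t)-x|^2t^{-2}dt<+\infty$. The behavior at the tip for driving terms of H\"older exponent greater than $1/2$ was studied by C. Wong \cite{W}. We do not treat the fractional orders of \cite{BG}.

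The $\beta$-numbers were introduced in the study of Brennan's conjecture, which has recently been proved \cite{OA,BIPS}. Which points have positive $\beta$-number is a separate question. Bertilsson \cite{Be} found geometric conditions on either side, and the question is stated as open in the introduction of \cite{poles}. Theorem \ref{geom} answers it for every simply connected domain, with a canonical choice of the horn. The use of Lipschitz envelopes comes from K. Burdzy's work on angular derivatives \cite{Bu}, and the length-area method we use is that of B. Rodin and S. Warschawski \cite{RW}; see \cite[Chapter V]{GM}. The second condition in \eqref{thin} is automatic when the complement contains a segment ending at $w_0$, but not in general: it can fail at the tip of a $C^1$ slit (Example \ref{ex3}).

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running variables, and $A\asymp B$ if $A\lesssim B\lesssim A$. Angular limits are denoted by $f(x)$.

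\subsection{$\beta$-Points of univalent functions}
Let $f:\D\to\C$ be univalent. Koebe's theorems \cite[Chapter 1]{P2} give
\begin{equation}\label{koebe}
|f(z)-w|\ge\tfrac14(1-|z|^2)|f'(z)|\gtrsim(1-|z|)^2,\qquad w\notin f(\D).
\end{equation}
They also give $\de_r\log|f'(rx)|\ge(2r-4)/(1-r^2)$ for $x\in\de\D$, that is,
\begin{equation}\label{mono}
r\mapsto(1+r)^3|f'(rx)|/(1-r)\quad\text{is non-decreasing.}
\end{equation}
The next lemma is a form of Hayman's argument on directions of maximal growth \cite[Chapter 5]{Du}.

\begin{lemma}\label{basic}
Let $f$ be univalent in $\D$ and $x\in\de\D$.
\begin{itemize}
\item[a)] $x$ is a $\beta$-point if and only if $\liminf_{r\to1}|f'(rx)|/(1-r)<+\infty$. In this case $f(x)\in\de f(\D)$ exists and $|f(rx)-f(x)|\lesssim(1-r)^2$. If moreover $f(\D)\subset\D$, then $f(x)\in\D$.
\item[b)] If $w_0\notin f(\D)$, $z_n\to x$ and $|f(z_n)-w_0|\lesssim(1-|z_n|)^2$, then $x$ is a $\beta$-point and $f(x)=w_0$.
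\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{mono} the lower limit is a limit. The distortion theorem extends the radial bound to Stolz angles, and integration gives $f(x)$ and the estimate. For a self-map, the Schwarz lemma gives $1-|f(rx)|\gtrsim1-r$, which excludes $|f(x)|=1$.

b) Let $x_n:=z_n/|z_n|$. By \eqref{koebe} and \eqref{mono}, $|f'(rx_n)|\lesssim1-r$ for $r\le|z_n|$. Hence also $|f(rx_n)-w_0|\lesssim(1-r)^2$. Let $n\to\infty$.
\end{proof}

We shall use the Julia-Wolff-Carath\'eodory theorem in this form. If $\vp:\D\to\D$ is holomorphic and $1-|\vp(rx)|\lesssim1-r$, then $x$ is a {\sl regular contact point}: $\vp(x)\in\de\D$, $\vp'$ has a finite non-zero angular limit at $x$, and $\vp$ maps curves non-tangential at $x$ to curves non-tangential at $\vp(x)$.

\subsection{Herglotz vector fields and evolution families}
A {\sl Herglotz vector field} is a function $G(z,t)$ on $\D\times[0,+\infty)$ which is measurable in $t$, holomorphic in $z$, bounded on each compact subset of $\D$ by a locally integrable function of $t$, and an infinitesimal generator for a.e.\ $t$. The solutions of $\de_t\vp_{s,t}=G(\vp_{s,t},t)$, $\vp_{s,s}={\sf id}$, are univalent self-maps of $\D$, and $\vp_{s,T}=\vp_{t,T}\circ\vp_{s,t}$ \cite{BCD}. An associated {\sl Loewner chain} consists of univalent maps $f_t:\D\to\C$ with $f_s=f_t\circ\vp_{s,t}$; one always exists \cite{CDG}.

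Every generator has the form $a-\overline az^2-zp(z)$ with $\Re p\ge0$ (see \cite{book}), which gives \eqref{repr}. The function
\[
k(t):=|a(t)|+|b(t)|+\mu_t(\de\D)\asymp|G(0,t)|+|G'(0,t)|
\]
is locally integrable.

Write $z=e^{i\zeta}$, $\zeta=X+iY$, and $\xi=e^{iu}$. Differences of angles, such as $D:=u-X$, are represented in $(-\pi,\pi]$. The differential equation becomes
\begin{equation}\label{ode}
\dot\zeta=B(\zeta,t)+\int\cot\frac{u-\zeta}2\,d\mu_t(u),
\end{equation}
where $B:=-i(ae^{-i\zeta}-\overline ae^{i\zeta})-b$. For $0\le Y\le1$ we have $|B|+|\de_\zeta B|\lesssim k$ and $|\Im B|\lesssim kY$. The kernel equals $Q+iP$, where
\[
Q(D,Y):=\frac{\sin D}{\cosh Y-\cos D},\qquad P(D,Y):=\frac{\sinh Y}{\cosh Y-\cos D}.
\]
For $0\le Y\le1$ and $|D|\le\pi+1$ we have $\cosh Y-\cos D\asymp D^2+Y^2$. For $|D|\le\pi$ it follows that
\begin{equation}\label{Qest}
D^2/(D^2+Y^2)^2\lesssim1+Q^2.
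\end{equation}

Along a trajectory with $0<Y\le1$,
\begin{equation}\label{logY}
\frac d{dt}\log\sinh Y=\int\frac{\cosh Y}{\cosh Y-\cos D}\,d\mu_t+O(k).
\end{equation}
The integrand equals $(1+Q^2+P^2)/2$, while the $\zeta$-derivative of the kernel in \eqref{ode} has real part $(1+Q^2-P^2)/2$. Adding \eqref{logY} to the variational equation of \eqref{ode}, we get
\begin{equation}\label{energy}
|\vp_{s,t}'(e^{i\zeta(s)})|\,\frac{Y(t)}{Y(s)}\asymp\exp\int_s^t\!\!\int Q^2\,d\mu_\tau\,d\tau,
\end{equation}
with constants depending only on an upper bound for $\int_s^tk$. This is the computation behind Loewner's classical proof of the distortion theorem.

We also need an inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $m,\Lambda$ be non-decreasing and absolutely continuous on $[s,T]$, with $m(s)=0$, $m\le C\Lambda$, and $\Lambda>0$ on $(s,T]$. Let $w\ge0$ be integrable and $\Delta(t):=\int_s^t(\dot mw)^{1/2}$. Then
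\[
\Delta(t)^2\le C\Lambda(t)\int_s^tw,\qquad\int_s^T\frac{\Delta^2}{\Lambda^2}\,d\Lambda\le4C\int_s^Tw .
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy-Schwarz inequality. The same inequality gives
\[
\Delta(t)^2\le\int_s^t\dot m\,m^{-1/2}\int_s^tm^{1/2}w\le2C\Lambda(t)^{1/2}\int_s^t\Lambda^{1/2}w .
\]
Integrate against $\Lambda^{-2}d\Lambda$ and apply Fubini's theorem.
\end{proof}

\section{Regular poles of Herglotz vector fields}

Given $\nu_t\le\mu_t$, let $\cN(\zeta,t)$ be the right-hand side of \eqref{ode} with $\mu_t-\nu_t$ in place of $\mu_t$. If $\sigma=e^{iS}$, the equation in (P1) reads $\dot S=\cN(S,t)$.

We first show that the flow follows a regular pole.

\begin{lemma}\label{follow}
Assume that (P1) holds and that the integral in (P2) is finite; $M(T)=0$ is allowed. Let $V:=u-S(t)$ and
\[
n:=k+\int V^{-2}d(\mu_t-\nu_t),\qquad w:=M^{-2}\int V^2d\nu_t .
\]
There is an absolute $\varepsilon\in(0,1)$ with the following property. If $\int_s^T(n+w)\le\varepsilon$ and $0<y\le\varepsilon$, then the solution of \eqref{ode} with $\zeta(s)=S(s)+iy$ satisfies on $[s,T]$, with absolute constants,
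\[
|X-S|\le Y\le1,\qquad Y^2\asymp y^2+M,\qquad|\vp'_{s,t}(e^{-y}\sigma(s))|\asymp y/Y(t).
\]
\end{lemma}

\begin{proof}
Let $Z:=X-S$ and $\Lambda:=y^2+M$. Fix an absolute $c\in(0,1)$ such that
\[
c\,Y^2/(V^2+Y^2)\le2YP(V-Z,Y)\lesssim1\qquad\text{whenever }|Z|\le Y\le1 .
\]
Consider the maximal interval $[s,t_*]$ on which $|Z|\le Y\le1$ and $Y^2\ge c\Lambda/2$. We show that these inequalities are strict there, so that $t_*=T$.

On this interval $(V-Z)^2+Y^2\gtrsim V^2$, and the same holds at all points of the segment from $S$ to $\zeta$. Hence $|\de_\zeta\cN|\lesssim n$ on that segment, and
\begin{equation}\label{far}
|\cN(\zeta,t)-\dot S|\lesssim nY .
\end{equation}
Since $\dot S$ is real and $Y^2/(V^2+Y^2)\ge1-V^2/Y^2$, the imaginary part of \eqref{ode} gives
\[
c\,(\dot M-wM^2/Y^2)-CnY^2\le\frac d{dt}Y^2\le C\dot M+CnY^2 .
\]
Gronwall's inequality yields $Y^2\lesssim\Lambda\le2\varepsilon$, so $Y<1$ for small $\varepsilon$. As $M^2/Y^2\le2\Lambda/c$, the lower bound gives $Y^2\ge c\Lambda-C'\varepsilon\Lambda\ge3c\Lambda/4$.

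For the real part, use $|\sin(V-Z)+\sin Z|\le|V|$ and \eqref{far}. We get $\dot Z=-g\sin Z+e$, where $g\ge0$ and
\[
|e|\lesssim nY+Y^{-2}\int|V|\,d\nu_t\lesssim n\Lambda^{1/2}+(\dot Mw)^{1/2}.
\]
As $Z\sin Z\ge0$, we have $|Z(t)|\le\int_s^t|e|$. Moreover $e^2\lesssim\dot m\,(n+w)$, where $m(t):=\int_s^t(n\Lambda+\dot M)\le2\Lambda(t)$. By Lemma \ref{hardy},
\[
Z^2\lesssim\varepsilon\Lambda,\qquad\int_s^{t_*}Z^2\Lambda^{-2}\,dM\lesssim\varepsilon .
\]
Thus $|Z|<Y$ for small $\varepsilon$, and $t_*=T$.

Finally, use $Q^2\lesssim V^{-2}$ against $\mu_t-\nu_t$, and $Q^2\lesssim(V^2+Z^2)/\Lambda^2$ against $\nu_t$. This gives $\int_s^T\!\int Q^2d\mu_t\,dt\lesssim\varepsilon$, and \eqref{energy} completes the proof.
\end{proof}

In the other direction, we describe the trajectory issuing from a $\beta$-point.

\begin{lemma}\label{limit}
Let $x$ be a $\beta$-point for $\vp_{s,T}$. There are $s\le t_0<t_1\le T$, an absolutely continuous $X:[s,t_1]\to\R$ with $e^{iX(s)}=x$, and a continuous $Y:[s,t_1]\to[0,1]$, such that:
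\begin{itemize}
\item[a)] $Y=0$ on $[s,t_0]$. For $t\in(s,t_1]$, the point $x$ is a $\beta$-point for $\vp_{s,t}$ if and only if $t>t_0$, and then $\vp_{s,t}(x)=e^{i(X(t)+iY(t))}$.
\item[b)] With $D=u-X(t)$ and $Q=Q(D,Y(t))$,
\[
\int_s^{t_1}\!\!\int Q^2\,d\mu_t\,dt<+\infty,\qquad\int_s^{t_0}\!\!\int D^{-2}\,d\mu_t\,dt<+\infty,
\]
and $\dot X=\Re B(X+iY,t)+\int Q\,d\mu_t$ a.e.\ on $[s,t_1]$.
\item[c)] $Y(t)^2\asymp\int_{t_0}^t\mu_\tau(\{|D|\le Y\})\,d\tau$ on $[t_0,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r_j\uparrow1$, and let $z_j(t):=\vp_{s,t}(r_jx)$ and $\ell_j:=1-|z_j|^2$. By \eqref{repr},
\[
\dot\ell_j/\ell_j=-2\Re(a\overline{z_j})+2|z_j|^2\int|\xi-z_j|^{-2}d\mu_t .
\]
Hence $\dot\ell_j\ge-2k\ell_j$ and $|\frac d{dt}\ell_j^2|\lesssim k$. Passing to a subsequence, $\ell_j\to\ell$ uniformly on $[s,T]$. We have $\ell(s)=0$, and $\ell(T)>0$ by Lemma \ref{basic}. Since $\ell(t)\exp(2\int_s^tk)$ is non-decreasing, the zero set of $\ell$ is an interval $[s,t_0]$. Choose $t_1\in(t_0,T]$ with $\ell<1/2$ on $[s,t_1]$. For large $j$ write $z_j=e^{i(X_j+iY_j)}$ on $[s,t_1]$, with $X_j(s)$ independent of $j$. Then $Y_j\to Y:=-\frac12\log(1-\ell)$ uniformly.

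For fixed $t>t_0$ the points $z_j(t)$ stay in a compact subset of $\D$. The chain rule for $\vp_{s,T}=\vp_{t,T}\circ\vp_{s,t}$ therefore gives $|\vp_{s,t}'(r_jx)|\lesssim1-r_j$. By Lemma \ref{basic}, $x$ is a $\beta$-point for $\vp_{s,t}$ if $t>t_0$, and is not if $t\le t_0$. By \eqref{energy}, the functions $Q_j:=Q(u-X_j,Y_j)$ are bounded in $L^2(d\mu_t\,dt)$ on $[s,t_1]$. The real part of \eqref{ode} and the Cauchy-Schwarz inequality show that the $X_j$ are equicontinuous. So we may assume that $X_j\to X$ uniformly, and a) follows.

Let $w_0:=\vp_{s,T}(x)$. Since $|z_j(t_0)|\to1$ and $\vp_{t_0,T}(z_j(t_0))\to w_0$, the point $w_0$ is omitted by $\vp_{t_0,T}$. By \eqref{koebe} and Lemma \ref{basic},
\[
Y_j(t_0)^2\lesssim|z_j(T)-w_0|\lesssim Y_j(s)^2 .
\]
Now \eqref{logY} and Fatou's lemma give $\int_s^{t_0}\!\int D^{-2}d\mu_t\,dt<+\infty$. In particular $(D,Y)\ne(0,0)$ almost everywhere for $d\mu_t\,dt$, so $Q_j\to Q$ almost everywhere. By the $L^2$ bound, $Q\in L^2$ and $Q_j\to Q$ in $L^1$. Passing to the limit in the integral equation for $X_j$ proves b).

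On $(t_0,t_1]$ the function $X+iY$ solves \eqref{ode}. The function $n:=k+\int_{|D|>Y}D^{-2}d\mu_t$ is integrable there by b) and \eqref{Qest}. Splitting the imaginary part of \eqref{ode} at $|D|=Y$ gives
\[
\frac d{dt}Y^2=\gamma(t)Y^2+c(t)\,\mu_t(\{|D|\le Y\}),\qquad|\gamma|\lesssim n,\quad c\asymp1 .
\]
Since $Y(t_0)=0$, this linear equation yields c).
\end{proof}

The last lemma turns an approximate trajectory of $N$ into an exact one.

\begin{lemma}\label{correct}
Let $X:[t_0,t_1]\to\R$ be absolutely continuous and $Y:(t_0,t_1]\to(0,1]$ continuous. Let $D:=u-X(t)$, let $\nu_t$ be the restriction of $\mu_t$ to $\{|D|\le Y(t)\}$, and let $M(t):=\int_{t_0}^t\nu_\tau(\de\D)\,d\tau$. Assume that
\begin{itemize}
\item[(i)] $Y^2\asymp M$;
\item[(ii)] $\int_{t_0}^{t_1}\!\int D^2(D^2+Y^2)^{-2}d\mu_t\,dt<+\infty$;
\item[(iii)] $|\dot X-\cN(X,t)|^2\le\dot mw$, where $w\ge0$ is integrable and $m$ is absolutely continuous and non-decreasing, with $m(t_0)=0$ and $m\lesssim M$.
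\end{itemize}
Then, for some $t_2>t_0$, the point $e^{iX(t_0)}$ is a regular pole of $G$ on $[t_0,t_2]$, with these measures $\nu_t$.
\end{lemma}

\begin{proof}
By (ii), $n:=k+\int_{|D|>Y}D^{-2}d\mu_t$ is integrable. On the real interval $|S-X(t)|\le Y(t)/2$, the function $\cN(\cdot,t)$ is bounded by $Cn(t)$ and is $Cn(t)$-Lipschitz. Let $\Delta(t):=\int_{t_0}^t|\dot X-\cN(X,\tau)|\,d\tau$. Lemma \ref{hardy} gives $\Delta=o(Y)$ as $t\downarrow t_0$, and $\int\Delta^2M^{-2}dM<+\infty$.

Choose $t_2$ so that $4\Delta\le Y$ on $(t_0,t_2]$ and $C\int_{t_0}^{t_2}n\le1/2$. As $\Delta$ is non-decreasing, the map
\[
S\mapsto X(t_0)+\int_{t_0}^t\cN(S(\tau),\tau)\,d\tau
\]
preserves the set of continuous real functions with $|S-X|\le2\Delta$. It is a contraction there in the uniform norm. Let $S$ be its fixed point and $\sigma:=e^{iS}$. Then (P1) holds, because $|u-S|\ge|D|/2$ when $|D|>Y$. Condition (P2) follows from $(u-S)^2\le2D^2+8\Delta^2$, (i) and (ii).
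\end{proof}

\section{The main results}

We can now prove the equivalence of the first three conditions of Theorem \ref{main-intro}.

\begin{theorem}\label{main}
Let $G$, $(\vp_{s,t})$, $(f_t)$, $s<T$ and $x$ be as in Theorem \ref{main-intro}. The following are equivalent:
\begin{enumerate}
\item $x$ is a regular pole of $G$ on $[s,T]$,
\item $x$ is a $\beta$-point for $\vp_{s,T}$,
\item $x$ is a $\beta$-point for $f_s$, and $f_s(x)\in f_T(\D)$.
\end{enumerate}
Moreover, suppose that $\nu_t,\sigma$ satisfy (P1) and (P2), and let $t_0$ be the largest zero of $M$. Then:
\begin{itemize}
\item[a)] for $s\le t\le t_0$, $x$ is a regular contact point for $\vp_{s,t}$, and $\vp_{s,t}(x)=\sigma(t)$;
\item[b)] for $t>t_0$, $x$ is a $\beta$-point for $\vp_{s,t}$, and as $t\downarrow t_0$,
\[
1-|\vp_{s,t}(x)|\asymp\sqrt{M(t)},\qquad\lim_{r\to1}\frac{|\vp_{s,t}'(rx)|}{1-r}\asymp\frac1{\sqrt{M(t)}} .
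\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $f_s=f_T\circ\vp_{s,T}$ and $f_T:\D\to f_T(\D)$ is biholomorphic, (2) and (3) are equivalent by Lemma \ref{basic}.

Assume (1). Divide $[s,t_0]$ into finitely many intervals on each of which $\int n\le\varepsilon$, in the notation of Lemma \ref{follow}. On such an interval $[t',t'']$ the lemma applies with $M\equiv0$. It shows that $\sigma(t')$ is a regular contact point for $\vp_{t',t}$, with image $\sigma(t)$, for $t\in[t',t'']$. Composing these maps gives a).

Next apply Lemma \ref{follow} on a short interval $[t_0,t_2]$ and let $y\to0$. For $t\in(t_0,t_2]$ we find that $\sigma(t_0)$ is a $\beta$-point for $\vp_{t_0,t}$, and that this map satisfies the estimates in b) at $\sigma(t_0)$. By a) and the chain rule, the same is true of $\vp_{s,t}$ at $x$. As $\vp_{s,t_2}(x)\in\D$, the point $x$ remains a $\beta$-point at all later times. This proves b) and (2).

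Assume (2), and take $t_0,t_1,X,Y$ from Lemma \ref{limit}. On $[s,t_0]$ put $\nu_t:=0$ and $\sigma:=e^{iX}$. Since $Q(D,0)=\cot(D/2)$, Lemma \ref{limit}.b) gives (P1) on this interval.

On $[t_0,t_1]$ we check the hypotheses of Lemma \ref{correct}. Conditions (i) and (ii) follow from Lemma \ref{limit} and \eqref{Qest}. For $|D|>Y$ we have $|Q(D,Y)-Q(D,0)|\lesssim Y/D^2$. With $n:=k+\int_{|D|>Y}D^{-2}d\mu_t$, this gives
\[
|\dot X-\cN(X,t)|^2\lesssim\Big(nY+\int|Q|\,d\nu_t\Big)^2\le(nY^2+\dot M)\Big(n+\int Q^2d\mu_t\Big).
\]
Since $\int_{t_0}^t(nY^2+\dot M)\lesssim M(t)$, condition (iii) holds. Lemma \ref{correct} therefore continues $\nu_t$ and $\sigma$ to $[t_0,t_2]$, with $M(t_2)>0$.

On $(t_2,T]$ put $\nu_t:=\mu_t$, and continue $\sigma=e^{iS}$ by solving $\dot S=B(S,t)$. As $M$ is bounded below there, (P1) and (P2) hold on $[s,T]$.
\end{proof}

In the next result we take $s=0$, which is no restriction. Its hypothesis holds whenever $k$ is locally bounded. For an arbitrary Herglotz vector field it holds at almost every initial time. By Lemma \ref{limit}.c), it forces $1-|\vp_{0,t}(x)|=O(\sqrt t)$ when $x$ is a $\beta$-point for all $t>0$, so (1) below describes the fastest possible entrance into the disc.

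\begin{theorem}\label{main2}
Assume that $\int_0^tk=O(t)$ as $t\to0$, and let $x\in\de\D$. The following are equivalent:
\begin{enumerate}
\item $x$ is a $\beta$-point for $\vp_{0,t}$ for all $t>0$, and
\[
\liminf_{t\to0}\,(1-|\vp_{0,t}(x)|)/\sqrt t>0;
\]
\item the measures $\mu_t$ satisfy
\begin{gather}
\int_0^1\!\!\int\frac{|\xi-x|^2}{(|\xi-x|^2+t)^2}\,d\mu_t(\xi)\,dt<+\infty,\label{E1}\\
\liminf_{t\to0}\frac1t\int_0^t\mu_\tau(\{|\xi-x|^2\le\tau\})\,d\tau>0.\label{E2}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $x=1$ and that $t$ is small. Put $m(t):=\int_0^tk$.

Assume (2). We apply Lemma \ref{correct} with $X\equiv0$ and $Y(t)=2\arcsin(\sqrt t/2)$. Condition (i) follows from \eqref{E2} and $M\le m\lesssim t$, and (ii) from \eqref{E1}. The function $n:=k+\int_{|u|>Y}u^{-2}d\mu_t$ is integrable, and
\[
|\cN(0,t)|^2\lesssim\Big(k+\int_{|u|>Y}|u|^{-1}d\mu_t\Big)^2\lesssim kn=\dot mn .
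\]
So (iii) holds, and Theorem \ref{main}.b) gives (1).

Assume (1). In Lemma \ref{limit} we have $t_0=0$ and $Y^2\asymp t$, and we may take $X(0)=0$. Also $\dot X^2\lesssim\dot m\,(k+\int Q^2d\mu_t)$. Lemma \ref{hardy} with $\Lambda=t+m\asymp t$ gives
\[
X=o(\sqrt t),\qquad\int_0^{t_1}X^2t^{-2}k\,dt<+\infty .
\]
Hence $u^2+t\asymp D^2+Y^2$, and
\[
\frac{u^2}{(u^2+t)^2}\lesssim\frac{D^2}{(D^2+Y^2)^2}+\frac{X^2}{t^2}.
\]
Together with \eqref{Qest}, this proves \eqref{E1}.

By Lemma \ref{limit}.c), the set $\{(u,\tau):\tau\le t,\ |D|\le Y\}$ has $d\mu_\tau d\tau$-measure $\asymp t$. On the part of it where $u^2>\tau$ we have $u^2\asymp\tau$, so the integrand in \eqref{E1} is $\gtrsim1/t$ there. That part therefore has measure $o(t)$, and \eqref{E2} follows.
\end{proof}

\begin{remark}
Let $G$ be autonomous, with a regular pole at $x$. Then \eqref{E2} holds because $\mu(\{x\})>0$, and \eqref{E1} holds because
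\begin{equation}\label{triv}
\int_0^\infty d^2(d^2+t)^{-2}dt\le1\qquad(d\ge0).
\end{equation}
So $x$ is a $\beta$-point for every $\vp_{0,t}$, $t>0$. This is the hard implication of \cite[Theorem 1.1]{poles}. The others follow, as in \cite{poles}, from $G\circ\vp_{0,t}=\vp_{0,t}'G$ and the equations for the K\"onigs function.
\end{remark}

The same statement survives at almost every time for every vector field.

\begin{corollary}\label{ae}
Let $G$ be a Herglotz vector field and $x\in\de\D$. For almost every $s$, the point $x$ is a regular pole of the generator $G(\cdot,s)$ if and only if it is a $\beta$-point for $\vp_{s,t}$ for all $t>s$ and $\liminf_{t\downarrow s}(1-|\vp_{s,t}(x)|)/\sqrt{t-s}>0$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{main2} to $G(\cdot,s+t)$. By \eqref{triv} and Fubini's theorem, the integral \eqref{E1} is a locally integrable function of $s$, hence finite for a.e.\ $s$. Almost every $s$ is also a Lebesgue point of $k$, of $t\mapsto\mu_t(\{x\})$, and of $t\mapsto\mu_t(\{|\xi-x|\le1/j\})$ for all $j\ge1$. At such a point the hypothesis of the theorem holds, and the quotient in \eqref{E2} tends to $\mu_s(\{x\})$.
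\end{proof}

\begin{corollary}\label{dini}
Let $a=b=0$, and let the $\mu_t$ be probability measures supported in $\{|\xi-x|\le C\sqrt t\}$. Then $x$ is a $\beta$-point for $\vp_{0,t}$ for all $t>0$ if and only if
\[
\int_0^1\frac1{t^2}\int|\xi-x|^2\,d\mu_t(\xi)\,dt<+\infty .
\]
\end{corollary}

\begin{proof}
Here the stated condition is equivalent to \eqref{E1}. It also implies $\int_0^t\mu_\tau(\{|\xi-x|^2>\tau\})\,d\tau=o(t)$, and hence \eqref{E2}. This proves sufficiency.

Conversely, Lemma \ref{limit} applies with $t_0=0$, and its part b) gives $|X(t)-X(0)|\lesssim\sqrt t$. So $D^2\lesssim t$ on the support of $\mu_t$, and
\[
\int_0^t\mu_\tau(\{|D|>Y\})\,d\tau\lesssim t\int_0^t\!\!\int_{|D|>Y}D^{-2}d\mu_\tau\,d\tau=o(t).
\]
By Lemma \ref{limit}.c), $Y^2\asymp t$. Theorem \ref{main2} now gives \eqref{E1}.
\end{proof}

\section{Geometry near $\beta$-points of univalent functions}

The following result gives the equivalence of (3) and (4) in Theorem \ref{main-intro}, and so completes its proof. Throughout this section $w=w_0+e^{-\rho+i\theta}$, and gradients and areas refer to the variables $(\rho,\theta)$.

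\begin{theorem}\label{geom}
Let $f:\D\to\C$ be univalent, $K:=\C\setminus f(\D)$ and $w_0\in\de K$. Put $K_{\rho}:=K\cap\{0<|w-w_0|\le e^{-\rho}\}$. The following are equivalent:
\begin{enumerate}
\item $w_0=f(x)$ for some $\beta$-point $x$ of $f$;
\item some $K_{\rho_0}$ is contained in a thin horn at $w_0$;
\item on some $K_{\rho_0}$ there is a continuous branch $\theta(w)$ of $\arg(w-w_0)$ whose oscillation on $K\cap\{e^{-\rho-1}\le|w-w_0|\le e^{-\rho}\}$ tends to $0$ as $\rho\to\infty$, and the $1$-Lipschitz envelopes
\begin{equation}\label{env}
\theta^\pm(\rho):=\pm\sup_{w\in K_{\rho_0}}\big(\pm\theta(w)-\big|\rho+\log|w-w_0|\big|\big)
\end{equation}
satisfy \eqref{thin}.
\end{enumerate}
Moreover, $x$ is unique. For any horn as in (2), it is the only point of $\de\D$ such that $f(rx)\to w_0$ and $f(rx)$ lies outside the horn for all $r$ close to $1$.
\end{theorem}

We need an elementary estimate.

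\begin{lemma}\label{square}
Let $R$ be a closed square with sides parallel to the axes, and let $v\in W^{1,1}(R)$ be continuous. Let $A_1,A_2\subset R$ be continua, each having a projection of length at least $\ell$ on one of the axes. Then
\[
\min_{A_1}v-\max_{A_2}v\le\frac4\ell\iint_R|\nabla v| .
\]
\end{lemma}

\begin{proof}
Suppose that $A_2$ projects onto an interval $I$ of the $\rho$-axis with $|I|\ge\ell$. Let $\overline v(\rho)$ be the mean of $v$ on the vertical section of $R$. For a.e.\ $\rho\in I$ we have $\overline v(\rho)\le\max_{A_2}v+\int|\de_\theta v|\,d\theta$. The oscillation of $\overline v$ is at most $\ell^{-1}\iint_R|\de_\rho v|$. Averaging over $I$, we see that the mean of $v$ on $R$ is at most $\max_{A_2}v+2\ell^{-1}\iint_R|\nabla v|$. The other axis is treated in the same way. Apply this also to $-v$ and $A_1$, and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
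Clearly (3) implies (2). Since $K\cup\{\infty\}$ is connected, every circle centered at $w_0$ meets $K$. We write $\delta:=\theta^+-\theta^-$.

Assume (1), with $x=1$. We prove (3) in four steps.

\smallskip
{\sl Step 1: the argument extends from $K$ with finite Dirichlet integral.} This is a variant of Bazilevich's inequality for functions of maximal growth \cite[Chapter 5]{Du}. The function $\kappa(z):=(1-z)^2/z$ maps $\D\setminus\{0\}$ conformally onto $\C\setminus[-4,0]$. Define
\[
\Phi:=-\frac{\kappa}{|\kappa|}\circ f^{-1}\ \text{ on }f(\D\setminus\{0\}),\qquad\Phi:=1\ \text{ on }(K\cup\{\infty\})\setminus\{w_0\}.
\]
Suppose that $f(z_n)$ tends to a point of the second set. Then $|z_n|\to1$, and no subsequence tends to $1$ non-tangentially, so $\kappa(z_n)/|\kappa(z_n)|\to-1$. Thus $\Phi$ is continuous on the sphere minus $\{f(0),w_0\}$. Its winding number about $f(0)$ is $-1$, so its winding number about $w_0$ is $1$.

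Choose $\rho_1$ so that the disc $|w-w_0|\le e^{-\rho_1}$ misses $f(\{|z|\le1/2\})$. For $\rho\ge\rho_1$ we can write
\[
\Phi=e^{i\eta},\qquad\eta=\theta-v(\rho,\theta),
\]
with $v$ continuous and $2\pi$-periodic in $\theta$. On $K_{\rho_1}$ the function $v$ is a continuous branch of $\arg(w-w_0)$.

On the strip $|y|<\pi$ consider
\[
F(\xi+iy):=-\log\big(f(\kappa^{-1}(e^{-\xi-iy}))-w_0\big).
\]
Since $e^{-F}$ is injective, the image of $F$ contains no disc of radius greater than $\pi$. Koebe's theorem gives $|F'|\le4\pi/(\pi-|y|)$. By Lemma \ref{basic}, $\Re F(\xi)\ge\xi-C$ for real $\xi$. Therefore
\[
\Re F(\xi+iy)\ge\xi-C-4\pi\log\frac\pi{\pi-|y|}.
\]
By conformal invariance, the Dirichlet integral of $\eta$ over the part of $f(\D)$ where $\rho_1<\rho<b$ is the area of $\{\rho_1<\Re F<b\}$. In this set $\xi\ge-\log8$, because $|\kappa(z)|\le8$ for $|z|\ge1/2$. The logarithm above is integrable in $y$, so the area is at most $2\pi b+C'$.

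Over $K$ the continuous function $\eta$ takes values in $2\pi\Z$. Compose $\eta$ with $2$-Lipschitz functions which are constant near each point of $2\pi\Z$ and tend uniformly to the identity. In the limit we see that $\eta\in W^{1,2}_{\rm loc}$, with $\nabla\eta=0$ a.e.\ over $K$. Since $\int_0^{2\pi}\de_\theta\eta\,d\theta=2\pi$ for a.e.\ $\rho$,
\[
\int_{\rho_1}^b\!\int_0^{2\pi}|\nabla v|^2=\int_{\rho_1}^b\!\int_0^{2\pi}|\nabla\eta|^2-2\pi(b-\rho_1)\le C''.
\]
So $v$ has finite Dirichlet integral on the half-cylinder $\rho>\rho_1$.

\smallskip
{\sl Step 2: the oscillation tends to zero.} Let
\[
E:=\{(\rho,\theta):\ w\in K_{\rho_1},\ v(\rho,\theta)=\theta\}.
\]
This closed set contains exactly one lift of each point of $K_{\rho_1}$, and it meets every vertical line $\rho\ge\rho_1$. Let $p\in E$ have abscissa greater than $\rho_1+1$, and let $\ell\le1$. Since $K\cup\{\infty\}$ is a continuum, $p$ is joined to the boundary of the square with center $p$ and half-side $\ell$ by a continuum $A(p,\ell)$ lying in the square and over $K$. On it $\theta-v$ is constant, so $A(p,\ell)\subset E$.

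Suppose that $p,q\in E$ have abscissas in $[\rho,\rho+1]$, with $\rho$ large, and that the ordinate of $p$ exceeds that of $q$ by at least $d\in(0,1)$. The values of $v$ on $A(p,d/4)$ exceed those on $A(q,d/4)$ by at least $d/2$. Translate the two continua vertically, by multiples of $2\pi$, into $R=[\rho-2\pi,\rho+2\pi]\times[-2\pi,2\pi]$. Lemma \ref{square} gives $d^2\le32\iint_R|\nabla v|$, and the right-hand side tends to $0$ as $\rho\to\infty$. This proves the claim.

Fix $\rho_0>\rho_1+2$ so that any two points of $E_0:=E\cap\{\rho\ge\rho_0\}$ satisfy
\begin{equation}\label{flat}
|\theta'-\theta''|\le1/100\qquad\text{if }|\rho'-\rho''|\le1 .
\end{equation}
Then the functions \eqref{env} are finite on $\R$. For $\rho\ge\rho_0$, the suprema are attained at points of $E_0$ with abscissa within $1/99$ of $\rho$.

\smallskip
{\sl Step 3: $\delta$ is integrable.} Let $\rho>\rho_0$ and $\theta^-(\rho)<\theta<\theta^+(\rho)$. The points $p=(\rho',\theta')$ and $q=(\rho'',\theta'')$ which realize $\theta^+(\rho)$ and $\theta^-(\rho)$ satisfy
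\[
\theta'-\theta>|\rho'-\rho|,\qquad\theta-\theta''>|\rho''-\rho| .
\]
By \eqref{flat}, $d:=\theta'-\theta''\le1/100$. The square $R$ with center $(\rho,\theta)$ and half-side $2d$ contains $A(p,d/4)$ and $A(q,d/4)$. As before $d^2\le32\iint_R|\nabla v|$, so the mean of $|\nabla v|$ on $R$ is at least $1/512$.

All these squares lie in $W:=\{\rho>\rho_0-1,\ |\theta-\theta^+(\rho)|<1\}$, and $|\nabla v|\chi_W\in L^2(\R^2)$ by Step 1. Thus the Hardy-Littlewood maximal function of $|\nabla v|\chi_W$ is at least $1/512$ between the graphs of $\theta^-$ and $\theta^+$. By the maximal theorem this region has finite area, that is, $\int_{\rho_0}^\infty\delta<+\infty$.

\smallskip
{\sl Step 4: $\cE(\theta^+)$ is finite.} The continuous function $v(\rho,\theta^+(\rho)+y)$ has finite Dirichlet integral on $\{\rho>\rho_0,\ 0<y<1\}$. By the $H^{1/2}$ trace inequality, $\psi(\rho):=v(\rho,\theta^+(\rho))$ satisfies $\cE(\psi)<+\infty$.

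Let $g:=\theta^+-\psi$ and $J(\rho):=\int_0^{2\pi}|\de_\theta v|^2d\theta$, so that $J$ is integrable. Each vertical line contains a point of $E$ between $\theta^-$ and $\theta^+$, and $v=\theta$ at that point. Hence
\[
|g|\le\delta+(\delta J)^{1/2}\quad\text{a.e.}
\]
Split the integral defining $\cE(\theta^+)$ in two. The set where $h\le\max\{\delta(\rho),\delta(\rho+h)\}$ has area at most $2\int\delta$, and the integrand is at most $1$ there. The remaining part is at most
\[
3\,\cE(\psi)+6\int_{\{\delta>0\}}\frac{g^2}{\delta}\,d\rho\le3\,\cE(\psi)+12\int_{\rho_0}^\infty(\delta+J)\,d\rho<+\infty .
\]
This proves (3).

\smallskip
Now assume (2). Since $\delta$ is Lipschitz and integrable, it tends to $0$. Increasing $\rho_0$, we may assume that the horn starts at $\rho_0$ and that $\delta\le1$. Let
\[
U:=\{\rho+i\theta:\ \rho>\rho_0,\ \theta^+(\rho)<\theta<\theta^-(\rho)+2\pi\}.
\]
The map $\rho+i\theta\mapsto w$ sends $U$ anticonformally onto a domain $\Omega_0\subset f(\D)$, the complement of the horn in a punctured disc.

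The sets $\Omega_0\cap\{|w-w_0|<\epsilon\}$ are connected. By Koebe's lemma, a univalent function cannot tend to a constant along arcs which approach $\de\D$ and have diameters bounded below \cite[\S9.1]{P}. Hence $f^{-1}(w)$ tends to a point $x\in\de\D$ as $w\to w_0$ in $\Omega_0$. We show that $x$ is a $\beta$-point.

We first construct a test function on $U$. For $0<y\le1$ put $A(\rho,y):=y^{-1}\int_0^y\theta^+(\rho+h)\,dh$, and let $A(\rho,0):=\theta^+(\rho)$. This function is Lipschitz. With $\omega(h):=\int_{\rho_0}^\infty|\theta^+(\rho+h)-\theta^+(\rho)|^2d\rho$, differentiation and the Cauchy-Schwarz inequality give
\[
\int_{\rho_0}^\infty|\de_\rho A|^2d\rho=\frac{\omega(y)}{y^2},\qquad\int_{\rho_0}^\infty|\de_yA|^2d\rho\le\frac1{y^3}\int_0^y\omega(h)\,dh .
\]
So $\iint|\nabla A|^2\le\frac32\cE(\theta^+)$. On $\overline U$ let $d_1:=\theta-\theta^+(\rho)$, $d_2:=\theta^-(\rho)+2\pi-\theta$, and
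\[
v:=A\big(\rho,\min\{d_1,d_2\}/\pi\big)-\max\{\delta-d_2,0\}.
\]
The last term is Lipschitz and is supported on a set of area $\int\delta$. Thus $\iint_U|\nabla v|^2<+\infty$. Also $v=\theta^+$ on the lower side of $U$, and $v=\theta^-$ on the upper side. Therefore $\eta:=\theta-v$ equals $0$ on the lower side and $2\pi$ on the upper side. Since $\int\de_\theta v\,d\theta=-\delta$ on vertical sections,
\begin{equation}\label{test}
\iint_{U\cap\{\rho<b\}}|\nabla\eta|^2=\iint_{U\cap\{\rho<b\}}(1-2\de_\theta v+|\nabla v|^2)\le2\pi b+C .
\end{equation}

Let $F$ map the half-strip $\Sigma:=\{\xi+iy:\xi>0,\ |y|<\pi\}$ conformally onto the Jordan domain $U$, with the finite corners and $\infty$ corresponding. Put $\tau(\xi):=\max_{|y|\le\pi}\Re F(\xi+iy)$. As the long sides of $U$ are graphs, the maximum principle gives $\Re F\le\tau(b)$ on $\Sigma\cap\{\xi<b\}$. Along each vertical section of $\Sigma$ the function $\eta\circ F$ goes from $0$ to $2\pi$, so its Dirichlet integral over $\Sigma\cap\{\xi<b\}$ is at least $2\pi b$. By \eqref{test},
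\[
\tau(b)\ge b-C .
\]

For an integer $n\ge4$ let $\tau_n:=\max_{[n,n+1]}\Re F$. We claim that $\tau(b_n)\le\tau_n+40$ for some $b_n\in[n,n+1]$. Otherwise the image of each vertical section over $[n,n+1]$ would cross $U\cap\{\tau_n<\rho<\tau_n+40\}$, a set of area at most $80\pi$. The length-area inequality would then give $40^2\le2\pi\cdot80\pi$, which is false. By Koebe's theorem $|F'|\le4$ on $[n,n+1]$. Hence
\[
\Re F(b_n)\ge\tau(b_n)-44\ge b_n-C .
\]

Let $z_n:=f^{-1}(w_0+e^{-\overline{F(b_n)}})$. Then $z_n\to x$ and $|f(z_n)-w_0|\lesssim e^{-b_n}$. The function $\sinh(\zeta/2)$ maps $\Sigma$ onto the right half-plane. So the Schwarz lemma, applied to the antiholomorphic map $\zeta\mapsto f^{-1}(w_0+e^{-\overline{F(\zeta)}})$ from $\Sigma$ to $\D$, gives $1-|z_n|\gtrsim e^{-b_n/2}$. By Lemma \ref{basic}.b), $x$ is a $\beta$-point and $f(x)=w_0$. This proves (1).

Finally, let $x'$ be any $\beta$-point with $f(x')=w_0$. By \eqref{koebe} and Lemma \ref{basic}, ${\rm dist}(f(rx'),K)\gtrsim|f(rx')-w_0|$. On the other hand, a point $w$ of the horn is within $\delta(\rho)|w-w_0|$ of $K$, and $\delta\to0$. So $f(rx')\in\Omega_0$ for $r$ close to $1$. Any point of $\de\D$ whose radius is mapped to a curve tending to $w_0$ in $\Omega_0$ equals $x$, by the definition of $x$. This proves the last assertions.
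\end{proof}

\begin{remark}
Suppose that $K$ contains a segment ending at $w_0$, as the complement of a starlike domain does. Then $|\theta^+-c|\le\delta$ for a constant $c$. Step 4, with $\psi\equiv c$, shows that the first condition in \eqref{thin} implies the second. This explains why a single summability condition is enough for the K\"onigs domains of \cite{BG}.
\end{remark}

\section{Examples}

The first example shows that ``almost every'' in Corollary \ref{ae} cannot be replaced by ``every'', in either direction.

\begin{example}\label{ex1}
Let $a=b=0$. For small $t>0$, let $\mu_t$ be normalized arc length on $\{e^{iu}:|u|\le t\}$. None of these generators $G(\cdot,t)$ has a regular pole. Yet \eqref{E1} and \eqref{E2} hold at $x=1$, so $1$ is a $\beta$-point for all $\vp_{0,t}$, $t>0$.

Now let $\mu_t=\frac12(\delta_1+\delta_{e^{i\sqrt t}})$, where $\delta_\xi$ is the Dirac mass at $\xi$. Every $G(\cdot,t)$ has a regular pole at $1$, with $\mu_t(\{1\})\ge1/2$. But by Corollary \ref{dini}, $1$ is not a $\beta$-point for $\vp_{0,t}$ when $t$ is small.
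\end{example}

\begin{example}\label{ex2}
Let
\[
G(z,t)=-z\Big(i+2t\,\frac{\lambda(t)+z}{\lambda(t)-z}\Big),\qquad|\lambda(t)|=1 .
\]
In the variables $e^{it}z$ and $t^2$, this is the classical Loewner equation with driving term $e^{it}\lambda(t)$. By Corollary \ref{dini}, the point $1$ is a $\beta$-point for all $\vp_{0,t}$, $t>0$, if $\lambda(t)=e^{-it}$. It is not a $\beta$-point for small $t$ if $\lambda\equiv1$. Thus a weak pole has to move with the rest of the field, as (P1) prescribes.
\end{example}

\begin{example}\label{ex3}
Let $K$ be a slit from $0$ to $\infty$ which near $0$ is the curve $e^{-\rho+i\theta(\rho)}$, with $\theta'(\rho)\to0$. For large $\rho_0$ both envelopes \eqref{env} equal $\theta$. So the tip has positive $\beta$-number if and only if $\cE(\theta)<+\infty$.

Since $\cE(\theta)\le\int|\theta'|^2$, this holds for $\theta=\rho^{1/3}$, a slit which winds infinitely often around its tip. It also holds for $\theta_1=\rho^{-1}\sin2\pi\rho$.

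It fails for $\theta_2=\rho^{-1}\sin(\rho^2/\log\rho)$. Indeed, the region $n\le\rho\le n+1$, $h\asymp(\log n)/n$, contributes $\gtrsim1/(n\log n)$ to $\cE(\theta_2)$. This last slit is of class $C^1$ up to its tip. Both $\theta_1$ and $\theta_2$ have oscillation $\asymp1/n$ on $[n,n+1]$. Hence the orders of magnitude of the angles which $K$ subtends in successive annuli do not determine whether the $\beta$-number is positive.
\end{example}

\end{document}
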